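# Electrical Lie algebras of classical type: a short proof by linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Su determined the dimensions of the electrical Lie algebras of classical type and, by long bracket computations, much of their structure. We prove the dimension and structure theorems together in about two pages. In type A the generators are rank-one symplectic operators. Conjugating them by one inner automorphism of a larger Lie algebra, and by its inverse, gives the generators of type D. Averaging the two conjugates gives type C. The argument treats even and odd ranks together, and it proves Su's conjecture on the structure in type $D_{2m+1}$.

## 1. The theorem

We work over a field $K$ of characteristic $0$. Let $X$ be a Dynkin diagram of finite type, with Cartan matrix $(a_{ij})$ and positive roots $\Phi^+(X)$. The *electrical Lie algebra* $\mathfrak e_X$ of Lam and Pylyavskyy [LP] has generators $e_i$ and relations, for $i\ne j$,
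$$(\operatorname{ad}e_i)^{1-a_{ij}}e_j=\begin{cases}-2e_i&\text{if }a_{ij}=-1,\\ 0&\text{otherwise.}\end{cases}$$

We label the classical diagrams as in [Su]. The diagrams $A_n$, $B_n$, $C_n$ are paths with nodes $1,\dots,n$. The diagram $D_{n+1}$ has one more node $\bar1$, joined to $2$. We take $n\ge1$ in type A and $n\ge2$ otherwise. The relations are
$$[e_i,e_j]=0\quad(i,j\text{ not adjacent}),\qquad [e_i,[e_i,e_j]]=-2e_i\quad(i,j\text{ adjacent}),$$
with two exceptions:

- in type $B_n$, the relation for $(i,j)=(2,1)$ is replaced by $(\operatorname{ad}e_2)^3e_1=0$;
- in type $C_n$, the relation for $(i,j)=(1,2)$ is replaced by $(\operatorname{ad}e_1)^3e_2=0$.

Let $(U,\omega)$ be a symplectic space of dimension $n$ or $n+1$, whichever is even. Let $V\subseteq U$ be a subspace of dimension $n$. The pair $(U,V)$ is unique up to isometry. Put
$$\mathfrak{sp}_n=\{s\in\mathfrak{sp}(U): sU\subseteq V\}.$$
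For even $n$ this is the usual symplectic Lie algebra. For odd $n$ it is the annihilator in $\mathfrak{sp}_{n+1}$ of a nonzero covector, which is the odd symplectic Lie algebra of [GZ, P] used in [Su].

For a vector space $W$, let $N(W)=W\oplus\Lambda^2W$ be the free two-step nilpotent Lie algebra on $W$. We normalize it so that $[a,b]=2\,a\wedge b$ for $a,b\in W$. The summand $\Lambda^2W$ is central.

**Theorem.** *For every classical diagram $X$ we have $\dim\mathfrak e_X=|\Phi^+(X)|$. This number is $n(n+1)/2$, $n^2$, $n^2$, $n(n+1)$ for $A_n$, $B_n$, $C_n$, $D_{n+1}$ respectively. Moreover:*

**(A)** *$\mathfrak e_{A_n}\cong\mathfrak{sp}_n$. For odd $n$, this is a central extension of $\mathfrak{sp}_{n-1}\ltimes K^{n-1}$ by $K$.*

**(B)** *$\mathfrak e_{B_n}\cong\mathfrak{sp}_n\oplus\mathfrak{sp}_{n-1}$.*

**(C)** *$\mathfrak e_{C_n}$ has an abelian ideal $\Lambda^2V$ with quotient $\mathfrak{sp}_n$. For even $n$,*
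$$\mathfrak e_{C_n}\cong\mathfrak{sp}_n\ltimes\Lambda^2V.$$

**(D)** *The ideal of $\mathfrak e_{D_{n+1}}$ generated by $e_1-e_{\bar1}$ is isomorphic to $N(V)$, and the quotient is $\mathfrak{sp}_n$. For even $n$, this ideal is the radical, and*
$$\mathfrak e_{D_{n+1}}\cong\mathfrak{sp}_n\ltimes N(V).$$

All semidirect products use the natural actions. The proof also gives explicit models in types C and D for odd $n$; see (5) and (6).

**Translation to Su's notation.** For $n=2m$ there is a standard decomposition $\Lambda^2V=V_\lambda\oplus V_{\mathbf 0}$ [FH, Theorem 17.5]. Here $V_{\mathbf 0}$ is trivial, and $V_\lambda$ is irreducible of highest weight $\lambda=(1,1,0,\dots,0)$, or zero if $m=1$. So (C) contains [Su, Theorem 2.4.8]. Dividing by $\Lambda^2V$ in (D) gives the exact sequence
$$0\to V_\lambda\oplus V_{\mathbf 0}\to\mathfrak e_{D_{2m+1}}\to\mathfrak{sp}_{2m}\ltimes K^{2m}\to0,$$
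which is [Su, Conjecture 2.5.6].

The introductory definition in [Su] prints $+2e_i$, while the rest of that paper uses $-2e_i$. The two conventions give isomorphic algebras: negate the generators in one colour class of the bipartite diagram.

## 2. Previous work and what is new

Lam and Pylyavskyy [LP] proved that $\dim\mathfrak e_X\le|\Phi^+(X)|$ and conjectured equality. They also proved (A) for even $n$.

Su [Su] proved the dimension formula in the classical types, (A) for odd $n$, (B), and (C) for even $n$. In type $D_{2m+1}$, Su identified the radical as the ideal generated by $e_1-e_{\bar1}$, with quotient $\mathfrak{sp}_{2m}$. Gao, Cai and Jiang [GCJ] described $\mathfrak e_{D_4}$. In simply laced types, closely related dimension results appear in earlier work of Draisma and in 't panhuis [DP] on extremal elements.

Berenstein, Gainutdinov and Gorbounov [BGG] proved the dimension conjecture in all types. They embed $\mathfrak e_X$ in the simple Lie algebra of type $X$ and compare leading terms. With further arguments they recover the isomorphisms in (A) and (B). Zhou [Z, Lemma 2.3 and Proposition 2.4] gives a short proof of their embedding. This is the simplest proof I know of the dimension formula on its own, but it does not identify the algebra.

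Zhou also relates the embedded algebras to Luna's model wonderful variety [L]. Their isomorphism types can presumably be extracted from that connection, using the theory of spherical subgroups. The only direct proof I know of Su's structure results in types C and D is the original one.

**What is new** is the construction in §3.4, and with it a short proof of the whole theorem, dimension and structure at once. It replaces the following parts of Su's proof:

- the bracket tables in types C and D;
- the many-case induction showing that an ideal is abelian;
- the computation of a central element and of highest weight vectors;
- the auxiliary representations showing that these vectors are nonzero;
- the appeal to the vanishing of $H^2$.

It also uses no embedding into the simple Lie algebra of type $X$ and no spherical geometry. The only input beyond basic linear algebra is Serre's presentation, which all of [LP, Su, BGG, Z] use. The construction also yields the full statement (D), hence Su's conjecture, and explicit models for $C_{2m+1}$ and $D_{2m}$. Exceptional types are not treated here.

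Sections 3.1–3.3 are included to make the proof complete. The lemma in §3.1 and the rank-one generators in §3.2 are due to [LP]; we use a basis that handles both parities. The map in §3.3 is Su's. The idea of passing from type D to type C by folding appears in [LP] and [Su].

## 3. Proof

### 3.1. It suffices to find generators

We use Serre's theorem in the following form [K, Theorem 9.11]. *The Lie algebra $\mathfrak n_X$ with generators $E_i$ and relations $(\operatorname{ad}E_i)^{1-a_{ij}}E_j=0$ for $i\neq j$ is the positive part of the split semisimple Lie algebra of type $X$. In particular, $\dim\mathfrak n_X=|\Phi^+(X)|$.* The presentation is defined over $\mathbb Q$, so the dimension does not depend on $K$.

**Lemma.** *Let $M$ be a Lie algebra of dimension $|\Phi^+(X)|$, generated by elements $y_i$ that satisfy the relations of $\mathfrak e_X$. Then $e_i\mapsto y_i$ is an isomorphism $\mathfrak e_X\to M$.*

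*Proof.* Filter $\mathfrak e_X$ by the length of brackets in the generators. The associated graded algebra is generated by the classes of the $e_i$. These classes satisfy the relations of $\mathfrak n_X$, because the term $-2e_i$ is shorter than $[e_i,[e_i,e_j]]$. Hence $\dim\mathfrak e_X\le\dim\mathfrak n_X=\dim M$, and the surjection $\mathfrak e_X\to M$ is bijective. ∎

We now exhibit such an $M$ in each type.

### 3.2. Type A

Identify $S^2U$ with $\mathfrak{sp}(U)$ in the usual way:
$$(ab)u=\omega(a,u)\,b+\omega(b,u)\,a,\qquad [s,ab]=(sa)b+a(sb).\tag{1}$$
A symmetric tensor in $U\otimes V$ lies in $V\otimes V$. Thus $\mathfrak{sp}_n=S^2V$, which has dimension $n(n+1)/2$.

We realize $U$ with basis $v_0,\dots,v_n$ if $n$ is odd, and with basis $v_1,\dots,v_n$ if $n$ is even. The form is
$$\omega(v_i,v_j)=\begin{cases}(-1)^i&\text{if }|i-j|=1,\\0&\text{otherwise.}\end{cases}\tag{2}$$
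It is alternating, and its Gram matrix has determinant $1$. For even $n$, define $v_0=v_2-v_4+v_6-\cdots\pm v_n$. Then (2) holds for all $0\le i,j\le n$, whatever the parity of $n$. Let $V$ be the span of $v_1,\dots,v_n$.

For $1\le i\le n$ put $x_i=\tfrac12(-1)^iv_i^2\in S^2V$. By (1) and (2), the operator $x_i$ has image $Kv_i$, and for $0\le j\le n$,
$$x_iv_j=\begin{cases}v_i&\text{if }|i-j|=1,\\0&\text{otherwise.}\end{cases}\tag{3}$$

*Relations.* By (3), $x_ix_j=0$ unless $|i-j|=1$. In particular $x_i^2=0$, and nonadjacent generators commute. If $|i-j|=1$, then $x_ix_jx_i=x_i$, so
$$[x_i,[x_i,x_j]]=-2x_ix_jx_i=-2x_i.$$

*Generation.* For $1\le i<j\le n$, the bracket $[x_j,v_iv_{j-1}]$ equals $2v_iv_j$ if $j=i+1$, and $v_iv_j$ otherwise. Starting from $v_i^2$, we obtain every $v_iv_j$. The Lemma gives $\mathfrak e_{A_n}\cong\mathfrak{sp}_n$.

For odd $n$, write $V=W\oplus Kr$, where $r$ spans $V^\perp$ and $W$ is symplectic of dimension $n-1$. Then
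$$S^2V=S^2W\oplus rW\oplus Kr^2.$$
Every element of $S^2V$ kills $r$. So (1) shows that $r^2$ is central, and that $[s,ra]=r(sa)$ and $[ra,rb]=\omega(a,b)r^2$ for $s\in S^2W$ and $a,b\in W$. Hence $S^2V/Kr^2\cong\mathfrak{sp}(W)\ltimes W$. This proves (A).

### 3.3. Type B

Let $x'_2,\dots,x'_n$ be the generators of $\mathfrak{sp}_{n-1}$ from §3.2, with their indices raised by one. Put $x'_1=0$ and
$$y_i=(x_i,x'_i)\in\mathfrak{sp}_n\oplus\mathfrak{sp}_{n-1}.$$
This direct sum has dimension $n^2$.

*Relations.* The $x_i$ satisfy the relations of $B_n$, because $(\operatorname{ad}x_2)^3x_1=[x_2,-2x_2]=0$. So do the $x'_i$, because each relation involving the index $1$ becomes $0=0$. Hence so do the $y_i$.

*Generation.* We have $y_1=(x_1,0)$ and $(\operatorname{ad}y_k)^2(x_{k-1},0)=-2(x_k,0)$. By induction, the $y_i$ generate every $(x_k,0)$, and therefore every $(0,x'_k)$. The Lemma gives (B).

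### 3.4. Types C and D

We work in the Lie algebra
$$\mathfrak g=\mathfrak{sp}(U)\ltimes N(U)=\mathfrak{sp}(U)\oplus U\oplus\Lambda^2U.$$
For $s\in S^2V$ put
$$\hat s=s+sv_0\wedge v_0 .$$
The derivation $\operatorname{ad}v_0$ of $\mathfrak g$ has cube zero, so $g_\pm=\exp(\mp\operatorname{ad}v_0)$ are automorphisms. Since $[v_0,s]=-sv_0$ and $[v_0,[v_0,s]]=2\,sv_0\wedge v_0$, we have
$$g_\pm(s)=\hat s\pm sv_0.\tag{4}$$

**The models.** For $s,t\in S^2V$ and $z\in N(V)$,
$$[\hat s,\hat t\,]=\widehat{[s,t]}-2\,sv_0\wedge tv_0,\qquad[\hat s,z]=s\cdot z.\tag{5}$$
The first formula is the expansion of $[s,t]+s\cdot(tv_0\wedge v_0)-t\cdot(sv_0\wedge v_0)$. The second holds because $\Lambda^2U$ is central in $N(U)$. Since $s$ and $t$ map $U$ into $V$, it follows that
$$\mathfrak c=\{\hat s:s\in S^2V\}\oplus\Lambda^2V\qquad\text{and}\qquad\mathfrak d=\mathfrak c\oplus V\tag{6}$$
are subalgebras of $\mathfrak g$. Their dimensions are $n^2$ and $n^2+n$. The projection $\mathfrak g\to\mathfrak{sp}(U)$ maps both onto $\mathfrak{sp}_n$, with kernels $\Lambda^2V$ and $N(V)$ respectively.

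**Relations of type D.** By (3), $x_1v_0=v_1$, and $x_kv_0=0$ for $k\ge2$. So (4) gives
$$g_\pm(x_1)=\hat x_1\pm v_1=:y_\pm,\qquad g_\pm(x_k)=\hat x_k=x_k\quad(k\ge2).$$
Since $g_\pm$ are automorphisms, both tuples $(y_\pm,x_2,\dots,x_n)$ satisfy the relations of $A_n$. The only other relation of $D_{n+1}$ also holds:
$$[y_+,y_-]=-2[\hat x_1,v_1]=-2x_1v_1=0.$$
Thus $y_+,y_-,x_2,\dots,x_n\in\mathfrak d$ satisfy the relations for $e_1,e_{\bar1},e_2,\dots,e_n$.

**Relations of type C.** Consider $\hat x_1,x_2,\dots,x_n\in\mathfrak c$, and note that $\hat x_1=\frac12(y_++y_-)$. Every relation of $C_n$ other than $(\operatorname{ad}e_1)^3e_2=0$ is a relation of $A_n$ of degree at most one in $e_1$. These relations therefore hold by averaging.

Averaging the two identities $(\operatorname{ad}y_\pm)^2x_2=-2y_\pm$ gives
$$(\operatorname{ad}\hat x_1)^2x_2+(\operatorname{ad}v_1)^2x_2=-2\hat x_1.$$
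Since $[v_1,x_2]=-v_2$, this says
$$(\operatorname{ad}\hat x_1)^2x_2=-2\hat x_1+2\,v_1\wedge v_2.\tag{7}$$
Now $[\hat x_1,v_1\wedge v_2]=v_1\wedge v_1=0$ by (3). Hence $(\operatorname{ad}\hat x_1)^3x_2=0$, which is the remaining relation.

**Generation.** Let $L\subseteq\mathfrak c$ be the subalgebra generated by $\hat x_1,x_2,\dots,x_n$. By (7), it contains $v_1\wedge v_2$. For $i\ge1$ and $i+2\le j\le n$, formula (3) gives
$$[x_j,\,v_i\wedge v_{j-1}]=v_i\wedge v_j,\qquad [x_{i+1},\,v_i\wedge v_{i+2}]=v_i\wedge v_{i+1}+v_{i+1}\wedge v_{i+2}.$$
So if $L$ contains $v_i\wedge v_{i+1}$, then it contains $v_i\wedge v_j$ for all $j>i$, and also $v_{i+1}\wedge v_{i+2}$ when $i+2\le n$. By induction, $L\supseteq\Lambda^2V$. By §3.2, $L$ maps onto $\mathfrak c/\Lambda^2V=\mathfrak{sp}_n$. Hence $L=\mathfrak c$.

The subalgebra generated by $y_+,y_-,x_2,\dots,x_n$ contains $\hat x_1$ and $v_1$. It therefore contains $\mathfrak c$ and all the vectors $v_k=[x_k,v_{k-1}]$, so it equals $\mathfrak d$.

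**Conclusion.** The Lemma gives, for every $n\ge2$,
$$\mathfrak e_{C_n}\cong\mathfrak c,\qquad\mathfrak e_{D_{n+1}}\cong\mathfrak d.$$
The element $e_1-e_{\bar1}$ corresponds to $2v_1\in N(V)$. The ideal it generates contains every $v_k=[x_k,v_{k-1}]$, so it is $N(V)$.

If $n$ is even, then $V=U$ and $\hat s-s\in\Lambda^2V$. So (6) reads
$$\mathfrak c=\mathfrak{sp}_n\ltimes\Lambda^2V,\qquad\mathfrak d=\mathfrak{sp}_n\ltimes N(V).$$
In this case $N(V)$ is a nilpotent ideal with simple quotient, so it is the radical. This proves (C) and (D), and completes the proof of the Theorem. ∎

The inclusion $\mathfrak c\subset\mathfrak d$ also shows that the folding map $\mathfrak e_{C_n}\to\mathfrak e_{D_{n+1}}$, given by $e_1\mapsto\frac12(e_1+e_{\bar1})$ and $e_k\mapsto e_k$ for $k\ge2$, is injective for every $n$. For even $n$ this is part of [Su, Lemma 2.5.2].
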